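\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\HM}{\mathcal{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Sharp Area Bounds for Integral Menger Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{integral Menger curvature, isoperimetric inequality, conformal map, Hankel operator, round circle}
\subjclass[2020]{49Q10; 53A04, 30C40, 47B35}

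\begin{abstract}
Dohmen and Scholtes proved that $\M_p(\gamma)\geq(2\pi)^pL^{3-p}$ for embedded closed $C^1$ curves of length $L$ in $\R^d$ and $p\geq2$. We show that this bound holds pointwise along the curve and gains the factor $(L^2/4\pi A)^{(p-2)/2}\geq1$. Here $A$ is the area enclosed by any planar Jordan curve of the same length whose chords are at least as long. For $p>2$ we also obtain a factor of optimal order in terms of the least spanning area.

Moreover, discs uniquely minimise the integral Menger curvature of the boundary among all planar sets of finite perimeter and prescribed area, for every $p\geq1$. This fails for every $0<p<1$.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{Menger curvature} $c(x,y,z)$ of three points in $\R^d$ is the reciprocal of the radius of the circle through them. It is zero if the points lie on a line, in particular if two of them coincide. In harmonic analysis, $c^2$ arises by symmetrising the Cauchy kernel \cite{Mel,MV}. In geometric measure theory its integrability implies rectifiability \cite{Leg}. In geometric knot theory it gives rise to self-avoiding energies \cite{GM,SSM10,SSM13}.

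Let $\sphere_L=\R/L\mathbb Z$ and let $\gamma:\sphere_L\to\R^d$ be a closed rectifiable curve, always parametrised by arc length. For $p>0$ put
\begin{align*}
\M_p(\gamma,s)\coloneqq\iint_{\sphere_L^2}c\bigl(\gamma(s),\gamma(t),\gamma(u)\bigr)^p\,\dd t\,\dd u,
\qquad
\M_p(\gamma)\coloneqq\int_{\sphere_L}\M_p(\gamma,s)\,\dd s.
\end{align*}
The second quantity is the \emph{integral Menger curvature}. For a set $\Gamma$ of finite length, $\M_p(\Gamma)$ denotes the triple integral of $c^p$ over $\Gamma$ with respect to $\HM^1$. We call $\gamma$ \emph{simply covered} if $\HM^1(\gamma(\sphere_L))=L$. We call $s$ \emph{regular} if $\gamma'(s)$ exists, is a unit vector, and $\gamma^{-1}(\gamma(s))=\{s\}$. By the area formula, almost every parameter of a simply covered curve is regular.

Answering a question from \cite{SSM13}, Dohmen and Scholtes \cite{DS} proved that
\begin{align}\label{DS}
\M_p(\gamma)\geq(2\pi)^pL^{3-p}\qquad\text{for }p\geq2
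\end{align}
and all embedded $C^1$ curves, with equality only for round circles. For $p>3$ their result covers all simply covered curves. They use an identity for truncated Cauchy integrals, due in the plane to Tolsa and Verdera \cite{TV}, and Wirtinger's inequality. For $p<2$ the infimum at fixed length is zero; see the end of Section~\ref{secSpan}.

For other curvature energies, stronger inequalities involving area are known. Gage \cite{Gage} showed that the elastic energy of a convex curve enclosing area $A$ is at least $\pi L/A$. Bucur and Henrot \cite{BH} and Ferone, Kawohl and Nitsch \cite{FKN} proved that discs minimise the elastic energy among simply connected domains of given area. Dohmen and von der Mosel \cite{DM} treated a range of tangent-point energies at fixed volume. We know of no earlier result of this kind for $\M_p$ beyond what follows from \eqref{DS} and the isoperimetric inequality.

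We call a Jordan domain $\Omega\subset\R^2$ a \emph{majorant} of $\gamma$ if $\partial\Omega$ has an arc length parametrisation $\zeta:\sphere_L\to\partial\Omega$ with
\begin{align*}
\abs{\gamma(t)-\gamma(u)}\leq\abs{\zeta(t)-\zeta(u)}\qquad\text{for all }t,u.
\end{align*}
The interior of a planar Jordan curve is a majorant of that curve. By Reshetnyak's theorem \cite{Res}, every closed rectifiable curve in $\R^d$ is majorised in this sense by a convex domain or by a doubly traversed segment. The latter is impossible for simply covered curves, so these always have a majorant. Its area satisfies $4\pi\abs\Omega\leq L^2$. Hence the following theorem contains \eqref{DS}.

\begin{theorem}[Sharp pointwise bound]\label{thmPoint}
Let $d\geq2$ and $p\geq2$. Let $\gamma:\sphere_L\to\R^d$ be simply covered, and let $\Omega$ be a majorant of $\gamma$. Then
\begin{align}\label{pointwise}
\M_p(\gamma,s)\geq(2\pi)^p\bigl(4\pi\abs\Omega\bigr)^{1-\frac p2}
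\end{align}
for every regular $s$. Consequently,
\begin{align}\label{integrated}
\M_p(\gamma)\geq(2\pi)^pL^{3-p}\Bigl(\frac{L^2}{4\pi\abs\Omega}\Bigr)^{\frac{p-2}2}.
\end{align}
Equality holds in \eqref{integrated}, or in \eqref{pointwise} for a single regular $s$, if and only if $\gamma$ parametrises a round circle.
\end{theorem}

In the plane we can dispense with the length and determine the exact range of exponents. Here $\partial^*E$ denotes the reduced boundary.

\begin{theorem}[Discs minimise at prescribed area]\label{thmArea}
Let $p\geq1$, and let $E\subset\R^2$ be a set of finite perimeter with $0<\abs E<\infty$. Then
\begin{align}\label{area}
\M_p(\partial^*E)\geq(2\pi)^p\bigl(4\pi\abs E\bigr)^{\frac{3-p}2},
\end{align}
with equality if and only if $E$ is a disc up to a null set. For $0<p<1$ the infimum of $\M_p(\partial^*E)$ at prescribed area is zero.
\end{theorem}

For $p>3$ this is stronger than the planar case of \eqref{DS}, and for $1\leq p<2$ it holds where \eqref{DS} fails. Holes are allowed, whereas thin annuli show that they must be excluded for the elastic energy.

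Finally, let $A_{\min}(\gamma)$ be the infimum of the masses of compactly supported normal $2$-currents with boundary $\gamma$. It is at most the area of any oriented Lipschitz surface spanning $\gamma$. By Kirszbraun's theorem it is at most the area of any majorant, so $I\coloneqq L^2/(4\pi A_{\min}(\gamma))\geq1$.

\begin{theorem}[Optimal order in the least spanning area]\label{thmSpan}
For $d\geq2$ and $p>2$ there is $\kappa=\kappa(p,d)>0$ such that every embedded $\gamma\in C^1(\sphere_L,\R^d)$ satisfies
\begin{align*}
\M_p(\gamma)\geq(2\pi)^pL^{3-p}\bigl(1+\kappa(I-1)\bigr)^{p-2}.
\end{align*}
The exponent $p-2$ cannot be increased.
\end{theorem}

We do not know whether $\kappa=1$ is admissible, which would be the exact analogue of Gage's inequality. Nor do we know whether $\abs\Omega$ can be replaced by $A_{\min}(\gamma)$ in Theorem~\ref{thmPoint} for nonplanar curves.

Let us outline the proofs. In the complex plane, $c$ is the modulus of the second divided difference $D$ of $z\mapsto\bar z$. For holomorphic $h$, Cauchy's formula gives
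\begin{align*}
\oint\!\!\oint\!\!\oint D(x,y,z)\,h(x,y,z)\,\dd z\,\dd y\,\dd x=-8\pi^2i\int_\Omega h(w,w,w)\,\dd A(w).
\end{align*}
We therefore look for $h$ that equals one on the diagonal and has small $L^{p/(p-1)}$ norm. If $\phi$ maps $\Omega$ conformally onto the unit disc, then
\begin{align*}
e(y,z)=\frac{y-z}{\phi(y)-\phi(z)}\sqrt{\phi'(y)\phi'(z)}
\end{align*}
equals one on the diagonal. Its squared $L^2$ norm on $(\partial\Omega)^2$ is $4\pi\abs\Omega$ by Douglas's formula \cite{Dou}. Since $e$ has no zeros, we can take fractional powers, as in Carleman's proof of the isoperimetric inequality \cite{Car}. The choice
\begin{align*}
h=\bigl(e(x,y)e(y,z)e(z,x)\bigr)^{1-1/p}
\end{align*}
leads to \eqref{area}.

For Theorem~\ref{thmPoint} we fix one point of $\gamma$ and view $c$ as a difference quotient of the direction of the chords issuing from it. This direction map has been used for tangent-point energies; see \cite{DD} and the work of Blatt described there. Its topology forces a Hankel operator to have norm at least one, and this supplies the test function. Theorem~\ref{thmSpan} follows by slicing a spanning current and by a quantitative form of the argument in \cite{DS}.

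\section{Menger curvature and divided differences}

We identify $\R^2$ with $\C$ and write $\D$ for the unit disc and $\T$ for its boundary. Contour integrals are positively oriented. Other boundary integrals are taken with respect to arc length. We use two types of bounded domains $\Omega$:
\begin{itemize}
\item[(J)] $\partial\Omega$ is a rectifiable Jordan curve;
\item[(S)] $\partial\Omega$ consists of finitely many disjoint Jordan curves of class $C^{1,\alpha}$, $\alpha>0$.
\end{itemize}
Let $\A(\Omega^n)$ be the set of continuous functions on $\overline\Omega{}^n$ that are holomorphic in $\Omega^n$.

For type (J), fix a conformal map $\psi:\D\to\Omega$ with inverse $\phi$. It extends to a homeomorphism of the closures, $\psi'$ lies in the Hardy space $H^1$, and arc length on $\partial\Omega$ corresponds to $\abs{\psi'}\abs{\dd u}$. For $1\leq q<\infty$ let $H^q(\Omega)$ be the Smirnov class of those $f$ with $(f\circ\psi)(\psi')^{1/q}\in H^q$. For type (S) we let $H^q(\Omega)$ stand for $\A(\Omega)$.

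In both cases $H^q(\Omega)$ is stable under multiplication by $\A(\Omega)$, and every $f\in H^q(\Omega)$ satisfies
\begin{align}\label{Cauchy}
f\in L^{2q}(\Omega),\qquad
\oint_{\partial\Omega}\frac{f(z)}{z-w}\,\dd z=2\pi i\,f(w)\mathbf 1_\Omega(w)\quad\text{for }w\notin\partial\Omega.
\end{align}
See \cite{Car} for the first property and \cite[Chapters 3 and 10]{Dur} for the rest.

\begin{lemma}[Cauchy--Green formula]\label{lemGreen}
Let $f\in H^q(\Omega)$. Then
\begin{align*}
\oint_{\partial\Omega}\chi f\,\dd z=2i\int_\Omega f\,\dbar\chi\,\dd A
\end{align*}
for every Lipschitz function $\chi$ on $\C$. If $q>1$, it suffices that $\chi$ is bounded and locally Lipschitz outside a finite set $Z$, with $\abs{\nabla\chi}\leq C/\dist(\cdot,Z)$.
\end{lemma}
\begin{proof}
If $\chi$ is Lipschitz, we may assume that it has compact support. Insert Pompeiu's formula $\chi(z)=\frac1\pi\int\frac{\dbar\chi(w)}{z-w}\,\dd A(w)$ and use Fubini's theorem and \eqref{Cauchy}.

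In the second case, cut $\chi$ off at distance $\epsilon$ from $Z$. The gradient bound is preserved uniformly in $\epsilon$. Since $2q>2$, the function $\abs f/\dist(\cdot,Z)$ is integrable over $\Omega$, and dominated convergence applies.
\end{proof}

\begin{lemma}[Two-point identity]\label{lemTwo}
Let $g:\C\to\C$ be Lipschitz, $b\in\A(\Omega^2)$ and $f_1,f_2\in H^q(\Omega)$ with $q>1$. Then
\begin{align*}
\oint\!\!\oint\frac{g(y)-g(z)}{y-z}\,b(y,z)f_1(y)f_2(z)\,\dd y\,\dd z
=4\pi\int_\Omega\dbar g(w)\,b(w,w)f_1(w)f_2(w)\,\dd A(w).
\end{align*}
\end{lemma}
\begin{proof}
By Lemma~\ref{lemGreen} with $Z=\{z\}$, the inner integral is
\begin{align*}
2if_2(z)\int_\Omega\frac{\dbar g(w)\,b(w,z)f_1(w)}{w-z}\,\dd A(w).
\end{align*}
As $f_1\in L^{2q}(\Omega)$, the integral $\int_\Omega\abs{f_1(w)}\abs{w-z}^{-1}\dd A(w)$ is bounded in $z$. We may thus integrate in $z$ first and apply \eqref{Cauchy}.
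\end{proof}

For distinct $x,y,z\in\C$ define
\begin{align}\label{defD}
D(x,y,z)\coloneqq\frac1{x-y}\Bigl(\frac{\bar z-\bar x}{z-x}-\frac{\bar z-\bar y}{z-y}\Bigr)
=\frac{\bar x(y-z)+\bar y(z-x)+\bar z(x-y)}{(x-y)(x-z)(y-z)}.
\end{align}
The last numerator is $4i$ times the signed area of the triangle. Hence $\abs D=c$.

\begin{lemma}[Three-point identity]\label{lemThree}
Let $b\in\A(\Omega^3)$ and $f\in H^q(\Omega)$ with $q>2$. Suppose that $c(x,y,z)\abs{f(x)f(y)f(z)}$ is integrable over $(\partial\Omega)^3$. Then
\begin{align*}
\oint\!\!\oint\!\!\oint(Db)(x,y,z)f(x)f(y)f(z)\,\dd z\,\dd y\,\dd x=-8\pi^2i\int_\Omega b(w,w,w)f(w)^3\,\dd A(w).
\end{align*}
\end{lemma}
\begin{proof}
For fixed $x\neq y$, Lemma~\ref{lemGreen} applies to $\chi=D(x,y,\cdot)$ and yields
\begin{align*}
\oint(Db)(x,y,z)f(z)\,\dd z=2i\int_\Omega\frac{b(x,y,w)f(w)}{(w-x)(w-y)}\,\dd A(w).
\end{align*}
Since $f\in L^4(\Omega)$, H\"older's inequality bounds the integral of the modulus on the right by $C\abs{x-y}^{-1/2}$.

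The finite measure $\nu=\abs f\,\HM^1|_{\partial\Omega}$ has finite upper $1$-density at $\HM^1$-almost every $x$. For such $x$ we have $\int\abs{x-y}^{-1/2}\dd\nu(y)<\infty$. By Fubini's theorem and \eqref{Cauchy}, integration against $f(y)\,\dd y$ therefore gives
\begin{align*}
4\pi\int_\Omega\frac{b(x,w,w)f(w)^2}{w-x}\,\dd A(w).
\end{align*}
As $f^2\in L^q(\Omega)$ and $q>2$, this converges absolutely and uniformly in $x$. A further application of Fubini's theorem and \eqref{Cauchy} completes the proof.
\end{proof}

\section{A kernel without zeros}

We now insert powers of $e$ into these identities. For a symmetric kernel $k\geq0$ in $L^2((\partial\Omega)^2)$ write
\begin{align*}
k^\triangle(x,y,z)\coloneqq k(x,y)k(y,z)k(z,x).
\end{align*}
By the Cauchy--Schwarz inequality, $k\mapsto k^\triangle$ is continuous from $L^2$ to $L^1$. If $\lambda_j$ are the eigenvalues of the integral operator with kernel $k$, then
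\begin{align}\label{trace}
\iiint k^\triangle=\sum_j\lambda_j^3\leq\Bigl(\sum_j\lambda_j^2\Bigr)^{3/2}=\norm k_{L^2}^3.
\end{align}
Equality forces $k(x,y)=a(x)a(y)$ almost everywhere for some $a\geq0$. For matrices, $\norm\cdot$ denotes the operator norm.

\begin{proposition}[Rectifiable Jordan domains]\label{propJ}
Let $\Omega$ be of type \textup{(J)}, and define almost everywhere on $(\partial\Omega)^2$
\begin{align*}
k(y,z)\coloneqq\frac{\abs{y-z}}{\abs{\phi(y)-\phi(z)}}\,\abs{\phi'(y)\phi'(z)}^{1/2}.
\end{align*}
Then $\norm k_{L^2}^2=4\pi\abs\Omega$. If $0\leq\beta<1$, $F,G\in H^2(\Omega)^d$ and $M:\partial\Omega\to\C^{d\times d}$ is Lipschitz, then
\begin{align}\label{weightTwo}
2\pi\,\Bigl|\oint F^TMG\,\dd z\Bigr|\leq\iint\frac{\norm{M(y)-M(z)}}{\abs{y-z}}\,k(y,z)^\beta\,\abs{F(y)}\abs{G(z)}.
\end{align}
If $1\leq p<2$ and $\M_p(\partial\Omega)<\infty$, then
\begin{align}\label{weightThree}
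8\pi^2\abs\Omega\leq\iiint c\,(k^\triangle)^{1-1/p}.
\end{align}
\end{proposition}
\begin{proof}
Write $\psi(u)=\sum a_nu^n$ and
\begin{align*}
Q(u,v)\coloneqq\frac{\psi(u)-\psi(v)}{u-v}=\sum_{n\geq1}a_n\sum_{j+l=n-1}u^jv^l.
\end{align*}
Since $\psi$ is conformal, $Q$ has no zeros in $\D^2$ and so has a holomorphic logarithm. We use it to define all powers of $Q$, of $\psi'(u)=Q(u,u)$, and of $\phi'=1/(\psi'\circ\phi)$. For $0<r<1$ put
\begin{align*}
Q_r(y,z)=Q\bigl(r\phi(y),r\phi(z)\bigr),\quad
k_r=\abs{Q_r}\,\abs{\phi'(y)\phi'(z)}^{1/2},\quad
m_r(w)=Q_r(w,w)\phi'(w).
\end{align*}
Every power of $Q_r$ lies in $\A(\Omega^2)$. Since $\abs\Omega=\pi\sum n\abs{a_n}^2$, Parseval's identity on $\T^2$ shows that $k_r\to k$ in $L^2$ as $r\uparrow1$ and that $\norm k_{L^2}^2=4\pi\abs\Omega$. Moreover, $\log m_r\to0$ pointwise in $\Omega$, and
\begin{align*}
\int_\Omega\abs{m_r}^2\,\dd A=\int_\D\abs{\psi'(ru)}^2\,\dd A\leq\abs\Omega.
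\end{align*}

\emph{Step 1: Proof of \eqref{weightTwo}.}
Extend the entries of $M$ to Lipschitz functions on $\C$. The functions $F_j(\phi')^{\beta/2}$ and $G_l(\phi')^{\beta/2}$ belong to $H^q(\Omega)$ with $q=2/(1+\beta)>1$. Apply Lemma~\ref{lemTwo} to them, with $g=M_{jl}$ and $b=Q_r^\beta$, and sum over $j,l$. This gives
\begin{align*}
4\pi\,\Bigl|\int_\Omega F^T(\dbar M)G\,m_r^\beta\,\dd A\Bigr|\leq\iint\frac{\norm{M(y)-M(z)}}{\abs{y-z}}\,k_r^\beta\,\abs{F(y)}\abs{G(z)}.
\end{align*}
The right-hand side converges to that of \eqref{weightTwo}. We have $m_r^\beta\to1$ weakly in $L^2(\Omega)$, and $F_jG_l\in H^1(\Omega)\subset L^2(\Omega)$. By Lemma~\ref{lemGreen}, the left-hand side also converges to that of \eqref{weightTwo}.

\emph{Step 2: Proof of \eqref{weightThree}.}
Let $\theta=1-1/p\in[0,\frac12)$. Then $f=(\phi')^\theta$ lies in $H^{1/\theta}(\Omega)$, and in every $H^q(\Omega)$ if $\theta=0$. The integrability assumption of Lemma~\ref{lemThree} holds by H\"older's inequality. With $b=Q_r(x,y)^\theta Q_r(y,z)^\theta Q_r(z,x)^\theta$ we obtain
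\begin{align*}
8\pi^2\,\Bigl|\int_\Omega m_r^{3\theta}\,\dd A\Bigr|\leq\iiint c\,(k_r^\triangle)^\theta.
\end{align*}
As $3\theta<2$, the functions $m_r^{3\theta}$ are uniformly integrable, so the left-hand side tends to $8\pi^2\abs\Omega$. The right-hand side converges because $c\in L^p$ and $k_r^\triangle\to k^\triangle$ in $L^1$.
\end{proof}

For domains with holes, the Garabedian kernel takes the place of $1/(u-v)$. Let $\Omega_0$ be a bounded domain with real-analytic boundary, and let $\Lambda$ be $2\pi$ times its Garabedian kernel. We use the following classical properties \cite{Bell}. The kernel $\Lambda$ is antisymmetric, $\Lambda(u,v)-1/(u-v)$ belongs to $\A(\Omega_0^2)$, and $\Lambda(u,v)\neq0$ for distinct $u,v\in\Omega_0$. Finally,
\begin{align}\label{Garabedian}
\Lambda(u,v)^2\,\dd u\,\dd v=\abs{\Lambda(u,v)}^2\abs{\dd u}\abs{\dd v}\qquad\text{for distinct }u,v\in\partial\Omega_0.
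\end{align}
This is the product of the two boundary identities $\overline{S(u,v)}\abs{\dd u}=\Lambda(u,v)\,\dd u/(2\pi i)$ and $\overline{S(v,u)}\abs{\dd v}=\Lambda(v,u)\,\dd v/(2\pi i)$ for the Hermitian Szeg\H{o} kernel $S$.

\begin{proposition}[Domains with holes]\label{propS}
Let $\Omega$ be of type \textup{(S)}. There is a continuous symmetric $k\geq0$ on $(\partial\Omega)^2$ with $k(x,x)=1$ and $\norm k_{L^2}^2=4\pi\abs\Omega$ such that \eqref{weightThree} holds for every $p>1$ with $\M_p(\partial\Omega)<\infty$.
\end{proposition}
\begin{proof}
Successive Riemann mappings provide a conformal map $\psi:\Omega_0\to\Omega$ with $\Omega_0$ as above. By the Kellogg--Warschawski theorem \cite[Section 3.3]{Pom}, it extends to a $C^1$ diffeomorphism of the closures. Define
\begin{align*}
W\bigl(\psi(u),\psi(v)\bigr)\coloneqq\frac{\bigl(\psi(u)-\psi(v)\bigr)^2\Lambda(u,v)^2}{\psi'(u)\psi'(v)},\qquad k\coloneqq\abs W^{1/2}.
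\end{align*}
Then $W\in\A(\Omega^2)$ is symmetric, has no zeros in $\Omega^2$, and equals one on the diagonal. Apply Lemma~\ref{lemTwo} on $\Omega_0$ with $f_1=f_2=1$, a Lipschitz extension $g$ of $\bar\psi$, and $b=(\psi(u)-\psi(v))(u-v)\Lambda^2$. Together with \eqref{Garabedian}, this gives
\begin{align*}
\norm k_{L^2}^2=\oint\!\!\oint\abs{\psi(u)-\psi(v)}^2\Lambda^2\,\dd u\,\dd v=4\pi\int_{\Omega_0}\abs{\psi'}^2\,\dd A=4\pi\abs\Omega.
\end{align*}

Let $\sigma$ be a loop in $\Omega$ based at $w_0$. By symmetry, $W$ has the same winding number along $(\sigma,w_0)$ as along $(w_0,\sigma)$. Their sum is the winding number along $(\sigma,\sigma)$, which is zero. These loops generate $\pi_1(\Omega^2)$, so $W$ has a holomorphic logarithm vanishing on the diagonal. Every positive power of $W$ extends continuously to $\overline\Omega{}^2$, with value zero at boundary zeros of $W$. Now apply Lemma~\ref{lemThree} with $f=1$ and
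\begin{align*}
b=W(x,y)^{\theta/2}\,W(y,z)^{\theta/2}\,W(z,x)^{\theta/2},\qquad\theta=1-\tfrac1p.
\end{align*}
Since $b(w,w,w)=1$ and $\abs b=(k^\triangle)^\theta$, this yields \eqref{weightThree}.
\end{proof}

\section{The loop of chord reflections}

Throughout this section, $\gamma:\sphere_L\to\R^d$ is simply covered, $s$ is regular, and $x=\gamma(s)$. For $t\neq s$ put
\begin{align*}
\omega(t)\coloneqq\frac{\gamma(t)-x}{\abs{\gamma(t)-x}},\qquad R(t)\coloneqq2\,\omega(t)\omega(t)^T-\mathrm{Id}.
\end{align*}
The one-sided limits of $\omega$ at $s$ are $\pm\gamma'(s)$. Hence $R$ extends continuously to $\sphere_L$, but it has no continuous closed lift to the unit sphere. The norm $\norm{R(t)-R(u)}$ is twice the sine of the angle between $\omega(t)$ and $\omega(u)$. By the law of sines,
\begin{align}\label{sines}
\norm{R(t)-R(u)}=c\bigl(x,\gamma(t),\gamma(u)\bigr)\,\abs{\gamma(t)-\gamma(u)}\qquad\text{for }t,u\neq s.
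\end{align}
Given a majorant $\Omega$, we regard $R$ as a function on $\partial\Omega$ by means of $\zeta$.

For planar curves, the next lemma reduces to the classical fact that a continuous unimodular function with negative winding number is badly approximable \cite{Por}. In higher dimensions the absence of a lift replaces the winding number.

\begin{lemma}[Topological lower bound]\label{lemHankel}
Let $\Omega$ be a majorant of $\gamma$. There are $F,G\in H^2(\Omega)^d$ of norm one in $L^2(\partial\Omega)$ with
\begin{align*}
\Bigl|\oint F^TRG\,\dd z\Bigr|\geq1.
\end{align*}
\end{lemma}
\begin{proof}
The substitution $F\mapsto(F\circ\psi)(\psi')^{1/2}$ transfers the statement to $\D$. There the supremum of the left-hand side is the norm of the Hankel operator with symbol $R$. This operator is compact because $R$ is continuous, so the supremum is attained. By the Nehari--Page theorem \cite{Page}, the norm equals the $L^\infty$ distance from $R$ to the bounded holomorphic matrix functions.

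Suppose that this distance is less than one. Taking Fej\'er means, we find a matrix polynomial $\Phi$ with $\max_\T\norm{R-\Phi}<1$. Replacing $\Phi$ by $(\Phi+\Phi^T)/2$, we may assume that $\Phi=\Phi^T$.

For real $\tau$ we have $\norm{(R+i\tau)^{-1}}\leq1$. Thus $R+\lambda(\Phi-R)+i\tau$ is invertible on $\T$ for $0\leq\lambda\leq1$. Since $\det(R+i\tau)$ is constant, $\det(\Phi+i\tau)$ has winding number zero, and hence no zeros in $\overline\D$.

Attach the linear homotopy from $\Phi|_\T$ to $R$ to the disc as a collar. We obtain a continuous family of complex symmetric matrices over a larger closed disc, with boundary values $R$ and without eigenvalues on the imaginary axis. The Riesz projections $P$ for the right half-plane are continuous and symmetric. They equal $\omega\omega^T$ on the boundary, so they have rank one throughout.

A symmetric projection of rank one has the form $vv^T$ with $v\in\C^d$ and $v^Tv=1$, and $v\mapsto vv^T$ is a two-sheeted covering of the set of these projections. Therefore $P$ lifts over the disc. On the boundary this gives a continuous closed lift $\pm\omega$ of $R$, a contradiction.
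\end{proof}

We also need a Morrey-type estimate in the spirit of \cite{SSM10}.

\begin{lemma}[Points away from the tangent]\label{lemCone}
For $p>2$ and $0<\sigma\leq1$ there is $\kappa_1=\kappa_1(p,\sigma)>0$ with the following property. If $y\neq x$ lies on $\gamma$ and the angle between $y-x$ and $\gamma'(s)$ has sine at least $\sigma$, then
\begin{align*}
\M_p(\gamma,s)\geq\kappa_1\abs{y-x}^{2-p}.
\end{align*}
\end{lemma}
\begin{proof}
Write $m=\M_p(\gamma,s)$, $y=\gamma(t_0)$ and $r=\abs{y-x}$. Suppose that $\abs{\gamma-x}\leq2\rho$ on two sets $U,V\subset\sphere_L$. By \eqref{sines} and H\"older's inequality, the means of $R$ over $U$ and $V$ differ by at most $4\rho\,(m/(\abs U\abs V))^{1/p}$.

For $0<\rho\leq r$, the set $\{\rho/2\leq\abs{\gamma-x}\leq\rho\}$ has measure at least $\rho/2$. Let $R_\rho$ be the mean of $R$ over it. Then $\norm{R_\rho-R_{\rho/2}}\leq C(\rho^{p-2}m)^{1/p}$, and $R_\rho\to R(s)$ as $\rho\downarrow0$. Summing a geometric series gives
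\begin{align*}
\norm{R_r-R(s)}\leq C_p(r^{p-2}m)^{1/p}.
\end{align*}
On $[t_0,t_0+\sigma r/2]$ we have $\norm{R-R(t_0)}\leq\sigma$. Comparing the mean over this interval with $R_r$, we conclude that
\begin{align*}
2\sigma\leq\norm{R(t_0)-R(s)}\leq\sigma+C_{p,\sigma}(r^{p-2}m)^{1/p}.
\end{align*}
This proves the claim.
\end{proof}

\section{The sharp pointwise inequality}

The following observation identifies the equality cases.

\begin{lemma}[Ptolemy criterion]\label{lemPtolemy}
Let $\zeta:\sphere_L\to\C$ be a Jordan curve. Suppose that $\abs{\zeta(t)-\zeta(u)}=a(t)a(u)\abs{g(t)-g(u)}$ almost everywhere, where $g:\sphere_L\to\T$ and $a:\sphere_L\to(0,\infty)$ are measurable. Then $\zeta$ parametrises a round circle.
\end{lemma}
\begin{proof}
Any four values of $g$ satisfy Ptolemy's equality in some order. The factors $a$ cancel from it, so almost every quadruple of points of $\zeta$ lies on a circle or a line. By continuity this holds for every quadruple. Fixing three noncollinear points gives the claim.
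\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmPoint}]
We may assume that $\M_p(\gamma,s)<\infty$. Let $\beta=1-2/p$, and take $k$ from Proposition~\ref{propJ} and $F,G$ from Lemma~\ref{lemHankel}. For $y=\zeta(t)$ and $z=\zeta(u)$ write $c_s=c(\gamma(s),\gamma(t),\gamma(u))$. By \eqref{sines} and the definition of a majorant,
\begin{align}\label{majorised}
\frac{\norm{R(y)-R(z)}}{\abs{y-z}}=c_s\,\frac{\abs{\gamma(t)-\gamma(u)}}{\abs{\zeta(t)-\zeta(u)}}\leq c_s.
\end{align}

\emph{Step 1: The inequality.}
The loop $R$ is locally Lipschitz on $\partial\Omega\setminus\{\zeta(s)\}$. With the Frobenius norm $\abs\cdot$, define
\begin{align*}
R^\epsilon\coloneqq R(s)+\Bigl(1-\frac\epsilon{\abs{R-R(s)}}\Bigr)_+\bigl(R-R(s)\bigr).
\end{align*}
This is the composition of $R$ with a map that is $1$-Lipschitz for $\abs\cdot$. It is constant near $\zeta(s)$, hence Lipschitz on $\partial\Omega$, and $R^\epsilon\to R$ uniformly as $\epsilon\downarrow0$.

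Apply \eqref{weightTwo} to $R^\epsilon$. By \eqref{majorised} the integrands on the right are dominated by a multiple of $c_sk^\beta\abs{F(y)}\abs{G(z)}$. This function is integrable because $\frac1p+\frac\beta2+\frac12=1$. Letting $\epsilon\downarrow0$ and using H\"older's inequality, we obtain
\begin{align}\label{chain}
\begin{aligned}
2\pi&\leq\iint\frac{\norm{R(y)-R(z)}}{\abs{y-z}}\,k^\beta\abs{F(y)}\abs{G(z)}\\
&\leq\iint c_s\,k^\beta\abs{F(y)}\abs{G(z)}\leq\M_p(\gamma,s)^{1/p}\bigl(4\pi\abs\Omega\bigr)^{\beta/2}.
\end{aligned}
\end{align}
This is \eqref{pointwise}, and integration in $s$ gives \eqref{integrated}.

\emph{Step 2: Equality.}
For a round circle, $\M_p(\gamma,s)=(2\pi)^pL^{2-p}$. This is at most the right-hand side of \eqref{pointwise} by the isoperimetric inequality, so equality holds.

Conversely, suppose that equality holds in \eqref{pointwise} for one regular $s$. Equality in H\"older's inequality makes $c_s^p$ a positive multiple of $\abs{F(y)}^2\abs{G(z)}^2$. Nonzero Hardy functions vanish only on null sets, and $c_s$ is symmetric. Hence $c_s=a(t)a(u)$ almost everywhere with $a>0$.

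Since $k>0$ almost everywhere, \eqref{chain} now forces equality in \eqref{majorised} almost everywhere. By continuity all chords of $\gamma$ and $\zeta$ have equal length, so the two curves are congruent. We may thus assume $\gamma=\zeta$. With $g=\omega^2\in\T$, identity \eqref{sines} reads
\begin{align*}
\abs{g(t)-g(u)}=a(t)a(u)\abs{\zeta(t)-\zeta(u)},
\end{align*}
and Lemma~\ref{lemPtolemy} applies. Finally, equality in \eqref{integrated} implies equality in \eqref{pointwise} for almost every $s$.
\end{proof}

\section{Prescribed area}

We first treat a single domain and then decompose the boundary of a general set.

\begin{proposition}[A single domain]\label{propDomain}
Let $\Omega$ be of type \textup{(J)} and $p\geq1$, or of type \textup{(S)} and $p>1$. Then
\begin{align*}
\M_p(\partial\Omega)\geq(2\pi)^p\bigl(4\pi\abs\Omega\bigr)^{\frac{3-p}2},
\end{align*}
with equality only for discs.
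\end{proposition}
\begin{proof}
Assume that $\M_p(\partial\Omega)<\infty$. For type (J) and $p\geq2$, the claim follows from Theorem~\ref{thmPoint} and $L\geq(4\pi\abs\Omega)^{1/2}$. In all other cases \eqref{weightThree}, H\"older's inequality and \eqref{trace} give
\begin{align*}
8\pi^2\abs\Omega\leq\M_p(\partial\Omega)^{1/p}\Bigl(\iiint k^\triangle\Bigr)^{1-1/p}\leq\M_p(\partial\Omega)^{1/p}\bigl(4\pi\abs\Omega\bigr)^{\frac32(1-\frac1p)}.
\end{align*}
This is the asserted inequality.

Suppose that equality holds and $p>1$. Then $k(x,y)=a(x)a(y)$ almost everywhere. For type (J), Lemma~\ref{lemPtolemy} applies with $g=\phi\circ\zeta$. For type (S), continuity and $k(x,x)=1$ give $k\equiv1$. Then $\HM^1(\partial\Omega)^2=4\pi\abs\Omega$, so $\Omega$ is a disc.

It remains to consider equality for $p=1$. Let $T$ be the unit tangent. Lemma~\ref{lemThree} with $b=f=1$ shows that $iD(x,y,z)T(x)T(y)T(z)\geq0$ almost everywhere. Choose $x\neq y$ such that this holds for almost every $z$, the tangent at $x$ exists, and the line $\ell$ through $x$ and $y$ is transversal to it. By \eqref{defD}, the derivative of
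\begin{align*}
\tau(z)\coloneqq\log\frac{z-x}{z-y}
\end{align*}
along $\partial\Omega\setminus\ell$ lies almost everywhere in a fixed line $\lambda\R$.

Two components of $\partial\Omega\setminus\ell$ issue from $x$, one on each side of $\ell$. Along each of them $\operatorname{Re}\tau\to-\infty$ and $\operatorname{Im}\tau$ converges as $z\to x$. Hence $\lambda$ is real and $\operatorname{Im}\tau$ is constant on each. Both components therefore lie on circles through $x$ and $y$, and they can return to $\ell$ only at $y$. Thus $\partial\Omega$ consists of two circular arcs from $x$ to $y$ with a common tangent at $x$, so it is a circle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmArea}]
Discs attain equality in \eqref{area}. Let $E$ be arbitrary with $\M_p(\partial^*E)<\infty$. By \cite[Corollary 1]{ACMM}, $\partial^*E$ is, up to an $\HM^1$-null set, the union of at most countably many rectifiable Jordan curves $\Gamma_j$ with $\HM^1(\Gamma_j\cap\Gamma_l)=0$ for $j\neq l$. Their interiors $\Omega_j$ cover $E$ up to a null set.

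\emph{Step 1: The range $1\leq p\leq3$.}
Here $\theta=(3-p)/2$ lies in $[0,1]$. Proposition~\ref{propDomain} and subadditivity give
\begin{align*}
\M_p(\partial^*E)\geq\sum_j\M_p(\Gamma_j)\geq(2\pi)^p\sum_j\bigl(4\pi\abs{\Omega_j}\bigr)^\theta\geq(2\pi)^p\bigl(4\pi\abs E\bigr)^\theta.
\end{align*}
If there is more than one curve, the first inequality is strict, since no Jordan curve lies in a line. Equality therefore forces $E=\Omega_1$ up to a null set, and $\Omega_1$ is a disc.

\emph{Step 2: The range $p>3$.}
By Theorem~\ref{thmPoint}, each $\Gamma_j$ has energy at least $(2\pi)^p\HM^1(\partial^*E)^{3-p}$, so there are only finitely many curves. A simple closed rectifiable curve with finite $\M_p$, $p>3$, has an arc length parametrisation of class $C^{1,1-3/p}$ \cite[Theorem 1.2]{SSM10}.

We claim that the curves are disjoint. Suppose that $x_0\in\Gamma_1\cap\Gamma_2$, and let $\gamma$ traverse first $\Gamma_1$ and then $\Gamma_2$. This curve is simply covered. For $x=\gamma(s)\in\Gamma_1\setminus\Gamma_2$ close to $x_0$, there is $y\in\Gamma_2$ with $\abs{y-x_0}=\abs{x-x_0}$ such that the triangle $x_0xy$ has angle at most $2\pi/3$ at $x_0$. Its angle at $x$ lies in $[\pi/6,\pi/2]$, and $\gamma'(s)$ is almost parallel to $x-x_0$. Lemma~\ref{lemCone} with $\sigma=\frac14$ gives
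\begin{align*}
\M_p(\gamma,s)\geq\kappa_1\bigl(2\abs{x-x_0}\bigr)^{2-p}.
\end{align*}
This is not integrable along $\Gamma_1$, which proves the claim.

Up to a null set, $E$ is therefore a union of bounded components of $\C\setminus\bigcup_j\Gamma_j$. Any such component $\Omega$ is of type (S), and
\begin{align*}
\M_p(\partial^*E)\geq\M_p(\partial\Omega)\geq(2\pi)^p\bigl(4\pi\abs\Omega\bigr)^{\frac{3-p}2}\geq(2\pi)^p\bigl(4\pi\abs E\bigr)^{\frac{3-p}2}.
\end{align*}
Equality requires that $\Omega$ is a disc and $\abs\Omega=\abs E$.

\emph{Step 3: The range $0<p<1$.}
Let $E$ consist of $N$ discs of area $A/N$ at mutual distances at least $\rho$. Triples meeting two different discs have $c\leq2/\rho$. As $\rho\to\infty$, the energy thus tends to $(2\pi)^p(4\pi A)^{(3-p)/2}N^{(p-1)/2}$, which is arbitrarily small for large $N$.
\end{proof}

\section{The least spanning area}\label{secSpan}

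We prove one estimate that is effective for large $I$ and another for $I$ close to one.

\begin{proof}[Proof of Theorem~\ref{thmSpan}]
By scaling we may assume $L=2\pi$, so that $I=\pi/A_{\min}(\gamma)$. Put $\mu_p=\M_p(\gamma)/(2\pi)^3$, which equals one for the circle. We may assume that $\mu_p<\infty$. Let $\Sigma$ be a compactly supported normal current with boundary $\gamma$ and mass $\mathbf M(\Sigma)$.

\emph{Step 1: Slicing.}
Fix a coordinate $j$. For almost every $h$, the slice $\Sigma_h$ by $\{x_j=h\}$ is a normal $1$-current whose boundary is, up to sign, the finite sum
\begin{align*}
\sum_{\gamma_j(t)=h}\sgn\gamma_j'(t)\,\delta_{\gamma(t)},
\end{align*}
and $\int\mathbf M(\Sigma_h)\,\dd h\leq\mathbf M(\Sigma)$; see \cite[Sections 4.2.1 and 4.3]{Fed}. Let $\rho(t)$ be the distance from $\gamma(t)$ to the nearest other point of this boundary. The function
\begin{align*}
\sum_{\gamma_j(t)=h}\sgn\gamma_j'(t)\,\bigl(\tfrac12\rho(t)-\abs{\,\cdot-\gamma(t)}\bigr)_+
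\end{align*}
is $1$-Lipschitz, because its summands live on disjoint open balls. Testing $\partial\Sigma_h$ with it gives $\mathbf M(\Sigma_h)\geq\frac12\sum\rho(t)$.

If $\abs{\gamma_j'(t)}\geq d^{-1/2}$, then Lemma~\ref{lemCone} with $\sigma=d^{-1/2}$ yields $\rho(t)^{p-2}\geq\kappa_1/\M_p(\gamma,t)$. Every $t$ satisfies this condition for some $j$. Integrating in $h$, using the area formula and summing over $j$, we find
\begin{align*}
\int_{\sphere_L}\M_p(\gamma,t)^{-\frac1{p-2}}\,\dd t\leq C(p,d)\,A_{\min}(\gamma).
\end{align*}
By Jensen's inequality there is $\kappa_2=\kappa_2(p,d)\in(0,1]$ with
\begin{align}\label{largeI}
\mu_p\geq(\kappa_2I)^{p-2}.
\end{align}

\emph{Step 2: Curves close to a circle.}
Translate $\gamma$ to have mean zero, and write $\langle\cdot\rangle$ for the mean over $\sphere_L$. Lemmas 5--7 of \cite{DS} and the Cauchy--Schwarz inequality give
\begin{align*}
\frac{L^4}4\leq\Bigl(\frac16\M_2(\gamma)+\frac{\pi^2L}3\Bigr)\int_{\sphere_L}\abs\gamma^2,
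\qquad\text{that is,}\qquad
\langle\abs\gamma^2\rangle\geq\frac3{2\mu_2+1}.
\end{align*}
Write $\gamma=\xi+\eta$, where $\xi(t)=a\cos t+b\sin t$ is the first harmonic, and let $\epsilon^2=\langle\abs{\eta'}^2\rangle$. Then $\langle\abs\eta^2\rangle\leq\epsilon^2/4$ and $\langle\abs\gamma^2\rangle\leq1-\frac34\epsilon^2$. Hence $\epsilon^2\leq\mu_2-1$.

For suitable $\tau\geq0$ and $t_0$ we have
\begin{align*}
\abs{\xi'(t)}^2=1-\epsilon^2+\tau\cos2(t-t_0),\qquad\abs{a\wedge b}^2=(1-\epsilon^2)^2-\tau^2.
\end{align*}
Since $\abs{\gamma'}=1$ and $\abs{\xi'}\leq\sqrt2$, we have $\bigl|\abs{\xi'}^2-1\bigr|\leq3\abs{\eta'}$. Thus $\tau^2\leq18\epsilon^2$ and $\abs{a\wedge b}\geq\abs{a\wedge b}^2\geq1-20\epsilon^2$. Testing $\Sigma$ with constant $2$-forms yields
\begin{align*}
A_{\min}(\gamma)\geq\Bigl|\frac12\int\gamma\wedge\gamma'\Bigr|=\Bigl|\pi\,a\wedge b+\frac12\int\eta\wedge\eta'\Bigr|\geq\pi(1-21\epsilon^2).
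\end{align*}
Therefore $\mu_2\geq1+(I-1)/(21I)$. By H\"older's inequality and $\sqrt{1+x}\geq1+x/3$ for $0\leq x\leq1$,
\begin{align}\label{smallI}
\mu_p\geq\mu_2^{p/2}\geq\Bigl(1+\frac{I-1}{63I}\Bigr)^{p-2}.
\end{align}
Use \eqref{largeI} for $I\geq2/\kappa_2$ and \eqref{smallI} otherwise. This proves the inequality with $\kappa=\kappa_2/126$.

\emph{Step 3: Optimality.}
Let $\gamma$ bound the $w/2$-neighbourhood of a segment in the plane, and let $p>1$. This curve has thickness $w/2$ in the sense of \cite{GM}, so $c\leq2/w$.

Consider an inscribed triangle whose two shorter sides have lengths $\ell_1\leq\ell_2$. Then $c\leq2/\ell_2$. Its smallest height is at most $w$, so also $c\leq2w/(\ell_1\ell_2)$. Together these bounds give
\begin{align*}
c\leq\frac{8w}{(\ell_1+w)(\ell_2+w)}.
\end{align*}
A convex curve has length at most $2\pi r$ in every disc of radius $r$. Hence
\begin{align}\label{stadium}
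\M_p(\gamma)\leq3L(8w)^p\sup_x\Bigl(\int_{\sphere_L}\frac{\dd t}{(\abs{\gamma(t)-x}+w)^p}\Bigr)^2\leq C_pLw^{2-p}.
\end{align}
Keep $L$ fixed and let $w\downarrow0$. Since $A_{\min}(\gamma)\leq Lw$, we have $I\to\infty$ and $\mu_p\leq CI^{p-2}$ for $p>2$.
\end{proof}

Estimate \eqref{stadium} also shows that the infimum of $\M_p$ at fixed length is zero for $1<p<2$, and then for all $0<p<2$ by H\"older's inequality. The range of exponents in Theorem~\ref{thmPoint} is therefore optimal.

\end{document}
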